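\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DIR}{\textsc{dir}}
\newcommand{\NEXT}{\textsc{next}}
\newcommand{\INF}{\textsc{inf}}
\newcommand{\CON}{\textsc{con}}
\newcommand{\MAXCON}{\textsc{maxcon}}
\newcommand{\Mc}{M_{\mathrm{circ}}}
\newcommand{\Mn}{M_{\mathrm{non}}}
\newcommand{\Mx}{M_{\max}}
\newcommand{\cc}{c_{\mathrm{circ}}}
\newcommand{\cn}{c_{\mathrm{non}}}
\newcommand{\cx}{c_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Discrepancy of the\\ Two-Dimensional Propp Machine via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Propp machine imitates a random walk by letting every vertex send
chips to its neighbors in turn. Doerr and Friedrich determined, to within
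about $0.15$, how far the number of chips on a vertex of the square grid
can differ from its random walk expectation, and showed that the answer
depends on the order of the neighbors. We give a simpler proof of their
theorem, with slightly narrower intervals. Summation by parts and one
convexity lemma give the largest contribution of each vertex in closed
form. This replaces their analysis of extremal times and block
configurations. A two-sided tail estimate reduces their two-month
computation to evaluating the closed form at $120$ vertices.
\end{abstract}

\section{Introduction}

In Jim Propp's rotor-router model, every vertex of a graph carries a rotor
that runs through the neighbors in a fixed cyclic order, the \emph{rotor
sequence}. A chip leaves a vertex along the rotor, which then advances. One
would like to know how well this deterministic rule reproduces the expected
behavior of random walks.

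Cooper and Spencer~\cite{CS} proved that on $\Z^d$, if all chips start in
one parity class, the number of chips on a vertex never differs from its
random walk expectation by more than a constant $c_d$. Cooper, Doerr,
Spencer and Tardos~\cite{CDST} found $c_1\approx2.29$. The main theorem of
Doerr and Friedrich~\cite{DF} states that $c_2$ lies in
\[
 [7.832,\,7.985],\qquad [7.286,\,7.439],\qquad [7.873,\,8.026],
\]
respectively, for a common circular rotor sequence, for a common
non-circular one, and for the worst choice of a sequence at each vertex.

Their proof, the only one we know of, maximizes the contribution of each
vertex separately. It classifies the extrema of several influence
functions by applying Descartes' rule to quartics. It then divides time
into phases, assigns a block of directions to each phase, and proves by an
exchange argument that the resulting configuration is optimal. Finally, it
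adds up the contributions over $[-800,800]^2$, which took about two months
of processor time, and bounds the rest from above.

In this paper we record the position of a rotor rather than the chips it
sends. After summation by parts, the best position can be chosen
independently in each round, so no exchange argument is needed. The
resulting sum pairs two convex polygons, one describing the rotor and one
the random walk, and collapses to at most three terms. We then bound the
distant contributions from below as well as from above. What remains is a
finite evaluation at $120$ vertices (Lemma~\ref{lem:table}).

Several ingredients are borrowed. The decomposition into influences is due
to~\cite{CS}, and forcing by piles that split evenly to~\cite{CDST}.
From~\cite{DF} we take the coordinates, the modulo~$4$ version of forcing,
and the expression of influences through $H/t$ and $H/t^2$. Potentials
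attached to rotor positions were used by Holroyd and Propp~\cite{HP}. The
identity behind Theorem~\ref{thm:closed} is the classical symmetry of the
mixed area~\cite{Sch}. We prove all of these in the form needed, and quote
only Robbins' version of Stirling's formula.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:force}
and~\ref{sec:basic} express the discrepancy as an explicit series.
Section~\ref{sec:convex} contains the convexity lemma, and
Section~\ref{sec:max} the closed form and its evaluation near the origin.
Section~\ref{sec:tail} estimates the tail and completes the proof.

\section{Preliminaries}\label{sec:prelim}

We turn the grid by $45^\circ$. Its vertex set becomes
$V=\{x\in\Z^2: x_1\equiv x_2 \pmod 2\}$, and its directions become
$\DIR=\{\pm1\}^2=\{\nearrow,\searrow,\swarrow,\nwarrow\}$. We write
$x\sim t$ if $x_1\equiv t\pmod2$. The two coordinates of a random walk are
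now independent. Hence a walk from $x$ is at the origin after $t$ steps
with probability
\[
 H(x,t)=p_t(x_1)\,p_t(x_2),\qquad p_t(k)=2^{-t}\binom{t}{(t+k)/2},
\]
where $p_t(k)=0$ unless $|k|\le t$ and $k\equiv t\pmod 2$.

A rotor sequence is a cyclic permutation $\NEXT$ of $\DIR$. The clockwise
and counterclockwise sequences are \emph{circular}, and the other four are
\emph{non-circular}. Each of these two classes is closed under reversal,
and the eight symmetries of the square act transitively on it.

In one round, every chip moves once. Let $f(y,T)$ be the number of chips on
$y$ after $T$ rounds, and let $E(y,T)$ be the expected number if the chips
perform random walks instead. We consider the supremum of $|f(y,T)-E(y,T)|$
over all $y$ and $T$, all initial rotor directions, and all initial
placements of chips within one parity class. We call it $\cc$ or $\cn$ if
all vertices use one given circular or non-circular sequence. We call it
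$\cx$ if the supremum also extends over the choice of a sequence at each
vertex.

By translation we may take $y=0$. We may also assume that the chips start
on vertices $x\sim T$, since otherwise $f(0,T)=E(0,T)=0$. So when $t$
rounds remain, all chips are on vertices $x\sim t$.

\section{Forcing the Rotors}\label{sec:force}

For the lower bounds we must be able to steer the rotors. A finite version
of the forcing theorems of~\cite{CDST,DF} is enough.

\begin{lem}\label{lem:force}
Fix $T$, the rotor sequences and the initial rotor directions. For any
finite set of pairs $(x,j)$ with $j\ge0$ and $x\sim T-j$, the residues of
the numbers $f(x,j)$ modulo $4$ can be prescribed arbitrarily by placing
chips on vertices $y\sim T$.
\end{lem}

\begin{proof}
Start without chips. Treat the pairs in order of increasing $j$, and for
equal $j$ in order of increasing $x_1+x_2$. An additional pile of $4^j$
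chips on $x+(j,j)$ splits evenly for $j$ rounds, so it changes no residue
before time $j$. At time $j$ it adds exactly one chip to $x$, and its other
chips are on vertices with larger coordinate sum. Thus at most three such
piles correct $f(x,j)$ without disturbing any earlier pair.
\end{proof}

\section{The Basic Identity}\label{sec:basic}

The sum $\sum_x f(x,T-t)H(x,t)$ equals $E(0,T)$ for $t=T$ and $f(0,T)$ for
$t=0$. A chip leaving $x$ in direction $A$ with $t$ rounds remaining
changes this sum by its \emph{influence}
\[
 \INF(x,A,t)=H(x+A,t-1)-H(x,t).
\]
Let the \emph{contribution} $\CON(x)$ be the total influence of all moves
out of $x$. It vanishes for $\|x\|_\infty>T$, and
$f(0,T)-E(0,T)=\sum_x\CON(x)$.

Fix $x$, and let $t$ range over the integers with $x\sim t$. For $t\ge1$
put
\[
 g_t=H(x,t)/t,\qquad h_t=H(x,t)/t^2,\qquad z_t=(g_t,\;x_1x_2h_t)\in\R^2 ,
\]
and let all three be zero for $t\le0$. Write $\Delta z_t=z_t-z_{t-2}$.
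Since $z_t=O(t^{-2})$, the series $\sum_t\Delta z_t$ converges absolutely,
with sum $0$. The identity $p_{t-1}(k\pm1)=(1\mp k/t)\,p_t(k)$ gives
\[
 \INF(x,A,t)=\ip{v_A}{z_t},\qquad v_A=(-A_1x_1-A_2x_2,\;A_1A_2).
\]
The four vectors $v_A$ add up to zero. Hence there are points $k_A\in\R^2$,
unique up to translation, with $k_{\NEXT(A)}-k_A=v_A$ for all $A\in\DIR$.

Let $\rho_t$ be the direction of the rotor at $x$ just after the round that
begins with $t$ rounds remaining. For $t>T$, let $\rho_t$ be its initial
direction. The chips leaving $x$ in that round move the rotor from
$\rho_{t+2}$ to $\rho_t$. However many there are, their total influence is
$\ip{k_{\rho_t}-k_{\rho_{t+2}}}{z_t}$. Summation by parts yields
\begin{equation}\label{eq:abel}
 \CON(x)=\sum_t\ip{k_{\rho_t}-k_{\rho_{t+2}}}{z_t}
        =\sum_t\ip{k_{\rho_t}}{\Delta z_t}.
\end{equation}
We therefore define
\begin{equation}\label{eq:maxcon}
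 \MAXCON(x)=\sum_t\max_{A\in\DIR}\ip{k_A}{\Delta z_t}\ \ge\ 0 .
\end{equation}
This depends on the rotor sequence at $x$. Let $\Mc(x)$ be its average over
the circular sequences, $\Mn(x)$ its average over the non-circular ones,
and $\Mx(x)$ its maximum over all six. These three functions are invariant
under the symmetries of the square, and they vanish at $x=0$.

\begin{thm}\label{thm:sum}
We have $\cc=\sum_{x}\Mc(x)$, $\cn=\sum_x\Mn(x)$ and $\cx=\sum_x\Mx(x)$.
\end{thm}

\begin{proof}
Fix the rotor sequences. By~\eqref{eq:abel},
$f(0,T)-E(0,T)\le\sum_x\MAXCON(x)$. Conversely, take a finite set
$F\subset V$. By Lemma~\ref{lem:force}, we can make $\rho_t$ a maximizing
direction in~\eqref{eq:maxcon} for all $x\in F$ and $1\le t\le T$, while
all other rotors in $[-T,T]^2$ end each round where they began. As
$T\to\infty$, the difference $f(0,T)-E(0,T)$ then tends to
$\sum_{x\in F}\MAXCON(x)$. So $\sup(f-E)=\sum_x\MAXCON(x)$.

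Reversing a rotor sequence replaces the set $\{k_A\}$ by $\{-k_A\}$. Hence
$\sup(E-f)$ is the same sum for the reversed sequences, and the claim for
$\cx$ follows. If all vertices use one sequence, then by symmetry
$\sum_x\MAXCON(x)$ is the same for all sequences in its class, and we may
average over the class.
\end{proof}

From now on, let $x=(m,n)\in V$ with $m\ge n\ge0$ and $m\ge1$.

\section{The Convexity of the Influences}\label{sec:convex}

The points $z_t$ leave the origin at $t=m$ and return to it as
$t\to\infty$. We show that they run clockwise around a convex polygon,
which degenerates to a segment if $n=0$.

\begin{lem}\label{lem:convex}
For $t=m,m+2,\dots$, the arguments of the vectors $(\Delta g_t,\Delta h_t)$
form a non-increasing sequence in $(-\pi,\pi/2)$. Consequently, the nonzero
vectors $\Delta z_t$ have non-increasing arguments in $[-\pi,\pi/2)$.
\end{lem}

\begin{proof}
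The first vector is $(g_m,h_m)$, whose argument lies in $(0,\pi/2)$. For
$t\ge\max(m,3)$ we have $h_{t-2}=q(t)h_t$, where
\begin{equation}\label{eq:q}
 q(t)=\frac{(1-m^2/t^2)(1-n^2/t^2)}{\omega^2},\qquad
 \omega=\Bigl(1-\frac1t\Bigr)\Bigl(1-\frac2t\Bigr).
\end{equation}
Since $g_t=th_t$, the vector $(\Delta g_t,\Delta h_t)$ is a positive
multiple of
\[
 \xi(t)=\bigl((t-2)(1-q)+2,\ 1-q\bigr).
\]
Regard $t$ as a real variable. The curve $\xi$ meets the horizontal axis
only at $(2,0)$, so its argument is continuous with values in $(-\pi,\pi)$.
Moreover, $\det(\xi,\xi')=-2q'-(1-q)^2$. We claim that this is non-positive
for $t>\max(m,4)$.

Put $y=\sqrt q$. Logarithmic differentiation and the AM--GM inequality give
\[
 \frac{tq'}{q}=\frac2{1-m^2/t^2}+\frac2{1-n^2/t^2}-\frac{4-6/t}{\omega}
 \ \ge\ \frac4{\omega y}-\frac{4-6/t}{\omega}.
\]
If $y\le1$, then $q'>0$ and the claim holds. If $y>1$, put $u=1-1/y$. Then
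$(1-q)^2\ge4u^2y^2$, and so
\[
 \frac{t\omega}{y^2}\bigl(2q'+(1-q)^2\bigr)\ \ge\ 4t\omega u^2-8u+\frac{12}t .
\]
This quadratic in $u$ has discriminant $64-192\omega$, which is negative
because $\omega\ge3/8$. This proves the claim.

It remains to compare the first vectors when $m\le3$. In these cases
$q(m+2)>1$, so the second vector lies below the horizontal axis. For $m=1$
we also note that $\xi(3)=(-13,-15)$ and $\xi(5)=(-7,-3)$ are in the
correct order. Finally, multiplying the second coordinates by $mn\ge0$
preserves the weak order of the arguments.
\end{proof}

\section{The Largest Contribution of a Vertex}\label{sec:max}

Put $s=m+n$ and $d=m-n$, and define
\[
 S(a,b)=\max_t\ip{(a,b)}{z_t}=\max_t\,(a\,g_t+b\,mn\,h_t).
\]
The maximum includes $t\le0$, so $S(a,b)\ge0$.

\begin{thm}\label{thm:closed}
The values of $\MAXCON(x)$ for the two circular sequences are $M_1,M_2$,
and those for the four non-circular sequences are $M_3,\dots,M_6$, where
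\begin{align*}
 M_1&=S(2m,0)+S(-d,1), & M_2&=S(2n,0)+S(d,1)+S(d,-1),\\
 M_3&=S(s,-1)+S(d,1)+S(-d,1), & M_4&=S(s,1)+S(d,-1),\\
 M_5&=S(s,-1)+S(0,2), & M_6&=S(s,1).
\end{align*}
\end{thm}

\begin{proof}
Let $K$ be the convex hull of the four points $k_A$. We first show that
$\MAXCON(x)$ is the sum of $S$ over the counterclockwise edge vectors
of~$K$.

As $\theta$ decreases from $\pi$ to $-\pi$, the vertex of $K$ that is
extreme in direction $\theta$ moves clockwise through
$P_0,P_1,\dots,P_j=P_0$. Say it passes from $P_{i-1}$ to $P_i$ at
$\theta_i$. The counterclockwise edge $\varepsilon_i=P_{i-1}-P_i$ then has
argument $\theta_i+\pi/2$. The maximum in the $t$-th term
of~\eqref{eq:maxcon} is attained at
$P_j+\sum_{i:\,\theta_i<\arg\Delta z_t}\varepsilon_i$. Since
$\sum_t\Delta z_t=0$, we get
\[
 \MAXCON(x)=\sum_{i=1}^j\ip{\varepsilon_i}{w_i},\qquad
 w_i=\sum_{t:\ \arg\Delta z_t>\theta_i}\Delta z_t .
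\]
By Lemma~\ref{lem:convex}, $w_i$ is one of the points $z_t$, possibly the
origin. The increment $\ip{\varepsilon_i}{\Delta z_t}$ is non-negative for
arguments in $[\theta_i,\theta_i+\pi]$ modulo $2\pi$, and non-positive
otherwise. So along the closed polygon $(z_t)$, the function
$\ip{\varepsilon_i}{\cdot}$ rises on an arc ending at $w_i$ and falls on
the complementary arc. Hence $\ip{\varepsilon_i}{w_i}=S(\varepsilon_i)$, as
claimed.

We have $v_\swarrow=(s,1)$, $v_\nwarrow=(d,-1)$, $v_\searrow=(-d,-1)$ and
$v_\nearrow=(-s,1)$. Up to reversal there are three rotor sequences:
\begin{center}\small
\begin{tabular}{ccc}
\hline\hline
Sequence & Points $k_A$ & Counterclockwise edges of $K$\\ \hline
$\swarrow\nwarrow\nearrow\searrow$ & $0,(s,1),(2m,0),(d,1)$ &
  $(2m,0),(-d,1),(-2n,0),(-d,-1)$\\
$\swarrow\nwarrow\searrow\nearrow$ & $0,(s,1),(2m,0),(s,-1)$ &
  $(s,-1),(d,1),(-d,1),(-s,-1)$\\
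$\swarrow\searrow\nwarrow\nearrow$ & $0,(s,1),(2n,0),(s,-1)$ &
  $(s,-1),(0,2),(-s,-1)$\\
\hline\hline
\end{tabular}
\end{center}
Reversal negates the edges. Now $S(a,b)=0$ if $a,b\le0$, and $S(-s,1)=0$
because $mn\,h_t\le n\,g_t$. So the three rows give $M_1,M_3,M_5$, and
their reversals give $M_2,M_4,M_6$.
\end{proof}

Let $G=S(1,0)$ and $Q=S(0,1)$. Evaluating at the time where $g_t$ is
largest, and using $S(-d,1)\ge0$, shows that $M_1,\dots,M_4\ge2mG$ and
$M_5,M_6\ge sG$. Also $S(a,b)\le\max(a,0)\,G+\max(b,0)\,Q$. Therefore
\begin{equation}\label{eq:sandwich}
 \Mc(x)\ge2mG,\qquad \Mn(x)\ge\tfrac12(3m+n)\,G,\qquad \Mx(x)\le2mG+2Q .
\end{equation}

The numbers $S(a,b)$ are easy to find. We have $S(0,-1)=0$, and for $d>0$
only times $t<mn/d$ matter for $S(-d,1)$. In every other case, the
rise-and-fall property just proved shows that the maximum is at the first
peak of the sequence.

\medskip\noindent\emph{Example.} For $x=(9,5)$ we find the following values,
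in units of $10^{-6}$.
\begin{center}\small
\begin{tabular}{lccccccc}
\hline\hline
$(a,b)$ & $(1,0)$ & $(0,1)$ & $(-4,1)$ & $(4,1)$ & $(4,-1)$ & $(14,1)$ & $(14,-1)$\\
\hline
best $t$ & 27 & 17 & 9 & 23 & 35 & 25 & 27\\
$S(a,b)$ & 125.63 & 266.96 & 15.26 & 737.32 & 314.98 & 1984.53 & 1549.47\\
\hline\hline
\end{tabular}
\end{center}
Thus $M_1,\dots,M_6$ are about $2277$, $2309$, $2302$, $2300$, $2083$ and
$1985$. These are the six values obtained in~\cite{DF} from block
configurations at $(5,9)$, except that $2300$ is printed there as $2230$.

\medskip
The \emph{ring} $m$ is the set of the $4m$ vertices with $\|x\|_\infty=m$.
Up to symmetry, the first twenty rings contain $120$ vertices $(m,n)$. Such
a vertex is counted four times if $n\in\{0,m\}$, and eight times otherwise.

\begin{lem}\label{lem:table}
In units of $10^{-6}$, the sums of $\Mc$, $\Mn$ and $\Mx$ over the rings
$m\le20$ are as follows, each with an error of at most $5$ units.
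\begin{center}\small\upshape
\begin{tabular}{rrrr@{\qquad}rrrr}
\hline\hline
$m$ & $\Mc$ & $\Mn$ & $\Mx$ & $m$ & $\Mc$ & $\Mn$ & $\Mx$\\ \hline
 1 & 3000000 & 3000000 & 3000000 & 11 & 59855 & 52538 & 60124\\
 2 & 1750000 & 1500000 & 1750000 & 12 & 50129 & 43788 & 50324\\
 3 &  937500 &  884766 &  957031 & 13 & 42600 & 37204 & 42744\\
 4 &  512939 &  467285 &  528564 & 14 & 36655 & 31898 & 36764\\
 5 &  311516 &  285216 &  317272 & 15 & 31877 & 27734 & 31962\\
 6 &  210839 &  187734 &  213418 & 16 & 27978 & 24276 & 28045\\
 7 &  152154 &  136084 &  153768 & 17 & 24755 & 21474 & 24808\\
 8 &  115156 &  101833 &  116181 & 18 & 22059 & 19095 & 22102\\
 9 &   90317 &   79855 &   90900 & 19 & 19782 & 17119 & 19817\\
10 &   72736 &   63843 &   73112 & 20 & 17840 & 15413 & 17870\\
\hline\hline
\end{tabular}
\end{center}
Hence the three sums over $\|x\|_\infty\le20$ are within $10^{-4}$ of
$7.486687$, $6.997155$ and $7.534806$.
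\end{lem}

\begin{proof}
This is the evaluation of Theorem~\ref{thm:closed} at the $120$ vertices,
as in the example. All maxima occur at times $t<400$.
\end{proof}

\noindent\emph{Remark.} Lemma~\ref{lem:table} is a statement about finitely
many explicit rational numbers, and it is the one step that has to be
recomputed rather than read. The table was worked out in decimal arithmetic
without a program. The inner rings come directly from binomial
coefficients. The outer ones come from expansions based on Stirling's
series, spot-checked against direct values. For this reason we state a
tolerance and do not claim the last digit. The following Python lines,
which we have not run, specify the same calculation in exact arithmetic.
{\footnotesize
\begin{verbatim}
from fractions import Fraction as F
from math import comb
for m in range(1, 21):
  row = [0, 0, 0]
  for n in range(m % 2, m + 1, 2):
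    s, d, w = m + n, m - n, (4 if n in (0, m) else 8)
    g = {t: F(comb(t,(t+m)//2) * comb(t,(t+n)//2), t * 4**t)
         for t in range(m, 400, 2)}
    S = lambda a, b: max([0] + [g[t] * (a + F(b*m*n, t)) for t in g])
    M = [S(2*m,0)+S(-d,1), S(2*n,0)+S(d,1)+S(d,-1), S(s,-1)+S(d,1)+S(-d,1),
         S(s,1)+S(d,-1), S(s,-1)+S(0,2), S(s,1)]
    for i, v in enumerate([sum(M[:2])/2, sum(M[2:])/4, max(M)]):
      row[i] += w * v
  print(m, [round(10**6 * v) for v in row])
\end{verbatim}}

\section{Two-Sided Tail Estimates}\label{sec:tail}

For the remaining vertices, the bounds~\eqref{eq:sandwich} are accurate
enough. Put $r^2=m^2+n^2$ and $\gamma=32/(\pi e^2)=1.37851\ldots$

\begin{lem}\label{lem:G}
If $m\ge21$, then $\gamma r^{-4}\le G\le\frac98\gamma r^{-4}$ and
$Q\le\frac98\cdot\frac52\gamma r^{-4}$.
\end{lem}

\begin{proof}
Robbins~\cite{Rob} proved that $k!=\sqrt{2\pi k}\,(k/e)^ke^{\vartheta_k}$
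with $\frac1{12k+1}<\vartheta_k<\frac1{12k}$ for all $k\ge1$. For $|k|<t$
of the same parity as $t$, and $u=k/t$, this gives
\[
 \ln p_t(k)=\frac12\ln\frac2{\pi t}-\frac12\ln(1-u^2)
   -t\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}+\eta
\]
with $\frac1{12t+1}-\frac1{3t(1-u^2)}<\eta<0$. Let
$\tilde H=\frac2{\pi t}e^{-r^2/(2t)}$ and $\lambda=(1-m^2/t^2)^{-1}$.
Adding the formulas for $k=m$ and $k=n$, we obtain for $t>m$
\begin{equation}\label{eq:stirling}
 \frac{r^2}{2t^2}-\lambda\Bigl(\frac{r^4}{12t^3}+\frac2{3t}\Bigr)+\frac2{12t+1}
 \ \le\ \ln\frac{H(x,t)}{\tilde H}\ \le\ \ln\lambda .
\end{equation}
With $y=r^2/(4t)$ we have $\tilde H/t=\gamma r^{-4}\,y^2e^{2-2y}$.

For the lower bound, choose $t\sim x$ with $|t-r^2/4|\le1$. Then $t\ge110$
and $|y-1|\le1/t<0.01$. Also $\lambda\le1.04$, since $m^2/t^2\le4y/t$. The
left side of~\eqref{eq:stirling} is therefore at least
\[
 \frac1t\Bigl(2y-1.04\cdot\frac{4y^2+2}3+0.166\Bigr)\ \ge\ \frac{0.03}t .
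\]
On the other hand, $\ln(y^2e^{2-2y})\ge-2(y-1)^2\ge-0.02/t$. Hence
$g_t\ge\gamma r^{-4}$.

For the upper bounds, \eqref{eq:q} gives $q(3m)\le\frac89/(1-2/m)<1$. So
$\Delta g_{3m}$ and $\Delta h_{3m}$ are positive, and by
Lemma~\ref{lem:convex} both $g_t$ and $h_t$ increase up to $t=3m$. For
$t\ge3m$, \eqref{eq:stirling} gives $H(x,t)\le\frac98\tilde H$. Over all
real $t>0$, the maximum of $\tilde H/t$ is $\gamma r^{-4}$, and that of
$\tilde H/t^2$ is $\frac{27}{2e}\gamma r^{-6}<5\gamma r^{-6}$. It remains to
use $mn\le r^2/2$.
\end{proof}

\begin{lem}\label{lem:tail}
With all sums taken over $\|x\|_\infty>20$,
\[
 \sum\Mc(x)\ge0.34543,\qquad \sum\Mn(x)\ge0.29262,\qquad \sum\Mx(x)\le0.436 .
\]
\end{lem}

\begin{proof}
On $[-1,1]$ consider $\varphi_1(u)=(1+u^2)^{-2}$ and
$\varphi_2(u)=\frac14(3+|u|)\varphi_1(u)$. Their mean values are
$\mu_1=(\pi+2)/8$ and $\mu_2=(3\pi+8)/32$. Let $\tau_i(m)$ be the
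trapezoidal approximation to $\mu_i$ with $m$ equal subintervals. Its nodes
$n/m$ correspond to the vertices on one side of ring $m$. So
by~\eqref{eq:sandwich} and Lemma~\ref{lem:G}, the sums of $\Mc$, $\Mn$ and
$\Mx$ over a ring $m\ge21$ are, respectively,
\[
 \ge\frac{8\gamma\,\tau_1(m)}{m^2},\qquad
 \ge\frac{8\gamma\,\tau_2(m)}{m^2},\qquad
 \le\frac{9\gamma\,\tau_1(m)}{m^2}\Bigl(1+\frac5{2m}\Bigr).
\]

On a subinterval $[a,b]$, the trapezoidal value exceeds the integral of
$\varphi$ by $\int_a^b\frac12(u-a)(b-u)\,d\varphi'(u)$, and here the kernel
lies between $0$ and $1/(2m^2)$. Hence $4m^2(\tau_i(m)-\mu_i)$ is at most
the total increase of $\varphi_i'$, and at least minus its total decrease.
The function $\varphi_1'$ moves monotonically between the values $\frac12$,
$1.035\ldots$, $-1.035\ldots$, $-\frac12$, so its total increase is below
$1.1$ and its total decrease is below $2.1$. The derivative of
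$|u|\varphi_1(u)$ jumps upwards at $0$ and decreases by $5/4$ on each half
of the interval. So the total decrease of $\varphi_2'$ is below $2.2$. For
$m\ge21$ it follows that
\[
 \tau_i(m)\ge\mu_i-0.55/m^2\quad(i=1,2),\qquad \tau_1(m)\le0.6434 .
\]
The three ring sums are thus, respectively,
\[
 \ge\frac{7.0877}{m^2}-\frac{6.07}{m^4},\qquad
 \ge\frac{6.005}{m^2}-\frac{6.07}{m^4},\qquad
 \le\frac{8.933}{m^2}.
\]
Now use $\sum_{m>20}m^{-2}=0.0487708\ldots$ and
$\sum_{m>20}m^{-4}\le\frac13\,(20.5)^{-3}<3.87\cdot10^{-5}$.
\end{proof}

We have $\Mc,\Mn\le\Mx$. Adding Lemmas~\ref{lem:table} and~\ref{lem:tail}
in Theorem~\ref{thm:sum} therefore proves the main result. Each of its
intervals is contained in the corresponding interval of~\cite{DF}.

\begin{thm}\label{thm:main}
On the two-dimensional grid, with all chips starting in one parity class,
the largest single vertex discrepancy $c_2$ between the Propp machine and
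the expected random walk satisfies the following.
\begin{itemize}
\item For a common circular rotor sequence, $7.832\le c_2\le7.923$.
\item For a common non-circular rotor sequence, $7.289\le c_2\le7.434$.
\item If each vertex uses a rotor sequence that maximizes its contribution,
      then $7.880\le c_2\le7.971$.
\end{itemize}
\end{thm}

\section{Conclusion}

The largest contribution of a vertex is governed by two convex polygons.
The rotor sequence enters only through one of them, which is a trapezoid
for circular sequences and a kite or a triangle otherwise. This also
explains why circular sequences are worse. Far from the origin, both
circular sequences contribute about $2mG$, whereas two of the four
non-circular ones contribute only about $(m+n)G$.

We end with a numerical observation that is not part of the proof.
Extrapolating the table suggests $\cc\approx7.833$, $\cn\approx7.294$ and
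$\cx\approx7.881$. The bound $7.832$ would then be very close to the truth,
and it is this bound that requires as many as twenty rings. For the sums
over $\|x\|_\infty\le800$, the same extrapolation gives $7.824$, $7.286$
and $7.873$. The last two agree with the computation reported
in~\cite{DF}. The first is smaller than the value $7.832$ given there, and
we have not found the reason. Our proof does not use that computation.

\end{document}
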